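\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Optimal Completion Time of\\
Sum All-Reduce over Ring Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sum All-Reduce, each of $N$ nodes starts with a vector of $K$ symbols and
must end with the sum of all $N$ vectors. Chen, Tu, and Yang showed that, on a
unit-capacity directed ring with $N\ge3$, the fastest linear code over any field
takes exactly $\max\{K+N-2,\lceil 2(N-1)K/N\rceil\}$ time units, and that a
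coordinate-wise code can be this fast if and only if $K\ge N$ or $K$ divides
$N$. We give a short, self-contained proof of the whole result. The main lower
bound is a double count: on inputs that sum to zero, some $(N-1)K$ transmissions
are linearly independent, each of them is seen by two nodes, and in $T$ time
units a node can see at most $T$ of them. The bound is attained for all $K$ and
$N$ by one code, defined by a one-line recursion. The proof uses no transfer
matrices, entropy inequalities, queue analysis, or determinants.
\end{abstract}

\section{Introduction}

When a model is trained on many processors, the processors must repeatedly add
up their gradients and share the total. This collective operation is called
\emph{sum All-Reduce}, and it is commonly run on a directed ring. If the ring
has $N$ nodes and each link carries one symbol per time unit, the classical
algorithm sums vectors of $N$ symbols in $2(N-1)$ time units. It is a
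\emph{reduce--multicast} scheme: each coordinate is first accumulated at one
node and then passed to the others. Its use of bandwidth is optimal among such
schemes~\cite{PY09}.

A network code may mix different coordinates in one transmission, so a bound for
reduce--multicast need not apply to it. Zhou and Sun~\cite{ZS26} placed the best
rate on the directed ring between $\frac{N}{2(N-1)}$ and $1$. Chen, Tu, and
Yang~\cite{CTY26} determined the exact completion time of linear codes for every
vector length $K$. Their result is as follows; the terms are defined in
Section~\ref{sec:problem}.

\begin{theorem}[{\cite[Theorems 3 and 7--9]{CTY26}}]\label{thm:main}
Let $N\ge3$ and $K\ge1$, let $\mathbb F$ be any field, and put
\begin{equation}\label{eq:Tstar}
T^*=\max\left\{K+N-2,\ \left\lceil\frac{2(N-1)}{N}K\right\rceil\right\}.
\end{equation}
On the $N$-node directed ring:
\begin{enumerate}
\item[(a)] Every feasible $(K,T)$ linear code has $T\ge T^*$. In particular,
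its rate $K/T$ is at most $\frac{N}{2(N-1)}$.
\item[(b)] A feasible $(K,T^*)$ linear code exists.
\item[(c)] A feasible coordinate-wise $(K,T^*)$ code exists if and only if
$K\ge N$ or $K$ divides $N$. It can be chosen to be a reduce--multicast code
when $K\ge N$, and a reduce--partial-multicast code when $K$ is a proper divisor
of $N$.
\end{enumerate}
\end{theorem}

The proof in~\cite{CTY26} first expresses feasibility through transfer matrices.
It obtains the second term of~\eqref{eq:Tstar} by separate arguments for $N=3$,
$N=4$, and $N\ge5$, the last of which needs three lemmas on subspace overlaps
and stacked transfer matrices. Achievability is divided among three
constructions. One requires the analysis of a priority rule, followed by direct
sums, and another requires several families of minors of a recursively defined
matrix.

Two other works supply parts of the theorem. Sun~\cite[Section~6.1]{Sun26}
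determined the communication cost of secure summation with output at every
party. With no colluding parties, his result says that any scheme over a finite
field, linear or not, sends at least $2(N-1)K$ symbols. This gives the second
term of~\eqref{eq:Tstar} for finite fields. His method is entropic. It
conditions on the sum, applies Shearer's inequality~\cite{CGFS86}, and uses the
fact that the messages and the sum determine the inputs, which he traces
to~\cite{CK93} and later work. Hollmann and Tolhuizen~\cite{HT07}, studying
burst erasures over finite fields, constructed $K$-row matrices in which any $K$
cyclically consecutive columns are independent, both recursively and from
binomial coefficients. This is the property needed by the joint code
of~\cite{CTY26}. Neither work concerns the number of time units on a ring.

We prove Theorem~\ref{thm:main} from the definitions, without invoking any of
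these results. The simplifications are the following.
\begin{itemize}
\item The second term of~\eqref{eq:Tstar} follows, for all $N$ and all fields,
by choosing a basis and counting its members twice
(Proposition~\ref{prop:count}). This is a linear-algebra counterpart of Sun's
method, in which the choice of a basis takes the place of the entropy
inequalities.
\item One closed-form code attains $T^*$ for all $K$ and $N$
(Construction~\ref{con:code}). It combines two ideas that appear separately
in~\cite{CTY26}: spacing starting points evenly by a floor function, and
accumulating a fixed linear combination around the ring. Each node delays
everything it relays by a constant amount, so no priority rule or direct sum is
needed.
\item The coding vectors are a chain of polynomials reduced modulo $u^K$
(Lemma~\ref{lem:poly}). They are a variant of the binomial construction
of~\cite{HT07}, and their independence is read off from their degrees.
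\item One observation about delay (Lemma~\ref{lem:delay}) gives both the first
term of~\eqref{eq:Tstar} and the impossibility statement in~(c). It condenses
the cut and time-window arguments of~\cite[Proposition~2 and Appendix~D]{CTY26}.
\end{itemize}

Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:bounds} proves
part~(a). Section~\ref{sec:code} presents the code and proves part~(c).
Section~\ref{sec:joint} proves part~(b), and Section~\ref{sec:conclusion}
comments on other networks.

\section{The All-Reduce Problem and Linear Codes}
\label{sec:problem}

Nodes are indexed by integers modulo $N$. Node $i$ holds a column vector
$\mathbf x_i\in\mathbb F^K$ with entries $x_{i,0},\ldots,x_{i,K-1}$, and we write
$\mathbf z=\sum_{i=0}^{N-1}\mathbf x_i$. In each time unit $t=0,\ldots,T-1$,
node $i$ sends one symbol $y_i^{(t)}\in\mathbb F$ to node $i+1$, which can use
it from the next time unit on.

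\begin{definition}[Linear code]
In a \emph{$(K,T)$ linear code}, the transmissions have the form
\begin{equation}\label{eq:encode}
y_i^{(t)}=\mathbf m_i^{(t)}\mathbf x_i
+\sum_{\tau=0}^{t-1}\lambda_i^{(t,\tau)}y_{i-1}^{(\tau)},
\end{equation}
with fixed $\mathbf m_i^{(t)}\in\mathbb F^{1\times K}$ and
$\lambda_i^{(t,\tau)}\in\mathbb F$. The \emph{view} of node $i$ is
\[
\bigl(\mathbf x_i,\,y_{i-1}^{(0)},\ldots,y_{i-1}^{(T-1)}\bigr)\in\mathbb F^{K+T},
\]
and its \emph{decoder} is a fixed linear map $\mathbb F^{K+T}\to\mathbb F^K$. The
code is \emph{feasible} if, for every input, each decoder maps its node's view
to $\mathbf z$.
\end{definition}

A code is \emph{coordinate-wise} if it keeps the coordinates apart. Each
transmission is assigned a coordinate $c$ and combines at most one local symbol
and at most one received symbol, both of coordinate $c$. Each $z_c$ is decoded
from symbols of coordinate $c$ only.

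Two subclasses appear in Theorem~\ref{thm:main}. In both, all coefficients are
$0$ or $1$, and each $z_c$ is decoded from one received symbol and at most one
local symbol. A \emph{reduce--multicast} code accumulates each $z_c$ at one node
and then forwards it to the rest. A \emph{reduce--partial-multicast} code
accumulates each $z_c$ at $N/K$ equally spaced nodes and forwards each copy to
the next $K-1$ nodes.

\section{Lower Bounds on the Completion Time}
\label{sec:bounds}

Fix a feasible $(K,T)$ linear code. We obtain the two terms of~\eqref{eq:Tstar}
in turn.

\subsection{Delay Bound}

\begin{lemma}\label{lem:delay}
Fix a node $i$, and restrict to inputs with $\mathbf x_j=\mathbf 0$ for all
$j\ne i$. Then $\mathbf x_i$ is a linear function of each of the two lists
\begin{equation}\label{eq:lists}
\bigl(y_{i+1}^{(1)},\ldots,y_{i+1}^{(T-N+2)}\bigr)
\qquad\text{and}\qquad
\bigl(y_i^{(0)},\ldots,y_i^{(T-N+1)}\bigr).
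\end{equation}
In particular, $T\ge K+N-2$.
\end{lemma}

\begin{proof}
Node $i+N-1$ computes $\mathbf z=\mathbf x_i$ from what node $i+N-2$ sends up to
time $T-1$. By~\eqref{eq:encode}, what a node with zero input sends up to time
$t$ is a linear function of what its predecessor sends up to time $t-1$. Going
back $N-3$ nodes gives the first list, because $y_{i+1}^{(0)}=0$. Going back one
more node gives the second. Since $\mathbf x_i$ ranges over $\mathbb F^K$, each
list has at least $K$ members.
\end{proof}

\subsection{Counting Bound}

\begin{proposition}\label{prop:count}
$NT\ge2(N-1)K$.
\end{proposition}

\begin{proof}
The transmissions determine the input. Indeed, suppose that all of them vanish.
By~\eqref{eq:encode}, every term $\mathbf m_i^{(t)}\mathbf x_i$ is zero. Hence
the transmissions still vanish if we keep one vector $\mathbf x_i$ and replace
the others by zero. Node $i+1$ then has a zero view and must output
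$\mathbf x_i$, so $\mathbf x_i=\mathbf 0$.

Let $\mathcal Z$ be the space of inputs with $\mathbf z=\mathbf 0$, which has
dimension $(N-1)K$. By the previous paragraph, we can choose a set $\mathcal B$
of $(N-1)K$ transmissions that are linearly independent as functions on
$\mathcal Z$.

The decoder of node $i$ maps onto $\mathbb F^K$, so its kernel has dimension $T$.
For inputs in $\mathcal Z$, the view of node $i$ lies in this kernel. Every
symbol that node $i$ sends or receives is a linear function of its view, so at
most $T$ of these symbols belong to $\mathcal B$. Each member of $\mathcal B$
is sent by one node and received by another. Summing over the nodes gives
$2|\mathcal B|\le NT$.
\end{proof}

As $T$ is an integer, Lemma~\ref{lem:delay} and Proposition~\ref{prop:count}
prove Theorem~\ref{thm:main}(a).

\section{A Fixed-Delay Code and Coordinate-Wise Achievability}
\label{sec:code}

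Set $L=\max\{K,N\}$. The two terms of~\eqref{eq:Tstar} then merge into
\begin{equation}\label{eq:TL}
T^*=K+\left\lceil\frac{(N-2)L}{N}\right\rceil .
\end{equation}
Call a sequence $(\mathbf v_k)_{k\in\mathbb Z}$ in $\mathbb F^{1\times K}$
\emph{admissible} if $\mathbf v_{k+L}=\mathbf v_k$ for all $k$ and any $K$
consecutive terms form a basis. We first turn any admissible sequence into an
optimal code. We write $\mathbf 1[P]$ for the indicator of a statement $P$.

\subsection{Construction of a $(K,T^*)$ Linear Code}

\begin{construction}[Fixed-delay code]\label{con:code}
Let $(\mathbf v_k)$ be admissible. For $i\in\mathbb Z$, put
$a_i=\lfloor iL/N\rfloor$ and $g_i=a_i-a_{i-1}$. In time unit $t$, where
$0\le t<T^*$, node $i$ sends
\begin{equation}\label{eq:code}
y_i^{(t)}=y_{i-1}^{(t-g_i)}+\mathbf 1[t<L]\,\mathbf v_{a_i-t}\,\mathbf x_i .
\end{equation}
A symbol with a negative time index is read as zero.
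\end{construction}

The rule depends only on $i$ modulo $N$, because $a_{i+N}=a_i+L$. It has the
form~\eqref{eq:encode}, because $L\ge N$ gives $g_i\ge1$. We call $k=a_i-t$ the
\emph{label} of $y_i^{(t)}$. The two transmissions in~\eqref{eq:code} have the
same label, and replacing $i$ by $i+N$ changes the label by $L$.

\begin{proposition}\label{prop:code}
With suitable decoders, Construction~\ref{con:code} is a feasible $(K,T^*)$
linear code.
\end{proposition}

\begin{proof}
For each integer $k$, the set
\[
I_k=\{j\in\mathbb Z: 0\le a_j-k<L\}
=\left\{j\in\mathbb Z:\ \frac{kN}{L}\le j<\frac{kN}{L}+N\right\}
\]
consists of $N$ consecutive integers, so it lists every node exactly once.
Unrolling~\eqref{eq:code} passes through the symbols $y_j^{(a_j-k)}$ for
$j=i,i-1,\ldots$, where $k=a_i-t$, and picks up $\mathbf v_k\mathbf x_j$ exactly
when $j\in I_k$. Thus
\begin{equation}\label{eq:unrolled}
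y_i^{(t)}=\mathbf v_k\sum_{j\in I_k,\ j\le i}\mathbf x_j .
\end{equation}

Let $t$ be one of the last $K$ time units. By~\eqref{eq:TL}, $t\ge(N-2)L/N$, so
$k\le(i-N+2)L/N$. Hence $kN/L+N\le i+2$, and every element of $I_k$ is at most
$i+1$. The only term that can be missing from~\eqref{eq:unrolled} therefore
belongs to the receiver, node $i+1$, which computes
\begin{equation}\label{eq:decode}
y_i^{(t)}+\mathbf 1[i+1\in I_k]\,\mathbf v_k\mathbf x_{i+1}=\mathbf v_k\mathbf z .
\end{equation}
The last $K$ time units give $K$ consecutive labels $k$. Their vectors
$\mathbf v_k$ form a basis, so node $i+1$ recovers $\mathbf z$ by a linear map.
\end{proof}

\subsection{Achievability When $K\ge N$ or $K$ Divides $N$}
\label{sec:unit}

In these cases $K$ divides $L$, so the unit vectors
$\mathbf v_k=\mathbf e_{k\bmod K}$ form an admissible sequence. The resulting
code is coordinate-wise, with label $k$ carrying coordinate $k\bmod K$. Its
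coefficients are $0$ or $1$, and~\eqref{eq:decode} recovers each coordinate of
$\mathbf z$ from one received symbol and at most one local symbol.

If $K\ge N$, each coordinate has a single label $k$ modulo $L$.
By~\eqref{eq:unrolled}, it is accumulated along $I_k$ and afterwards forwarded
unchanged, so the code is reduce--multicast. If $K$ is a proper divisor of $N$,
then $a_i=i$ and $g_i=1$. Each coordinate is started at $N/K$ equally spaced
nodes, accumulated for $N-1$ time units, and forwarded for the remaining $K-1$.
This is the reduce--partial-multicast code of~\cite{CTY26}. We have proved the
existence statements in Theorem~\ref{thm:main}(c).

\begin{example}[$N=4$ and $K=6$]
Here $T^*=9$, $(a_0,\ldots,a_3)=(0,1,3,4)$, and $(g_0,\ldots,g_3)=(2,1,2,1)$.
The table shows the coordinate $(a_i-t)\bmod 6$ sent by node $i$ in time unit
$t$, with completed sums boxed.
\[
\renewcommand{\arraystretch}{1.3}
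\begin{array}{c|ccccccccc}
i\backslash t&0&1&2&3&4&5&6&7&8\\ \hline
0&0&5&4&3&2&\boxed{1}&\boxed{0}&\boxed{5}&\boxed{4}\\
1&1&0&5&4&\boxed{3}&\boxed{2}&\boxed{1}&\boxed{0}&\boxed{5}\\
2&3&2&1&0&5&\boxed{4}&\boxed{3}&\boxed{2}&\boxed{1}\\
3&4&3&2&1&\boxed{0}&\boxed{5}&\boxed{4}&\boxed{3}&\boxed{2}
\end{array}
\]
The last six entries of each row cover all six coordinates, and the unboxed ones
among them lack only the receiver's own symbol.
\end{example}

\subsection{Impossibility in the Remaining Case}

For $K<N$ we have $T^*=K+N-2$, so the next proposition completes the proof of
Theorem~\ref{thm:main}(c).

\begin{proposition}\label{prop:divides}
If a feasible coordinate-wise $(K,K+N-2)$ code exists, then $K$ divides $N$.
\end{proposition}

\begin{proof}
Let $c_j(t)$ be the coordinate assigned to $y_j^{(t)}$. Fix $i$ and set all
inputs other than $\mathbf x_i$ to zero, so that $y_j^{(t)}$ is a scalar multiple
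of $x_{i,c_j(t)}$. Each list in~\eqref{eq:lists} has exactly $K$ members and
determines $\mathbf x_i$. Within each list, therefore, the scalars are nonzero
and the coordinates are distinct.

For $0\le t<K$, the symbol $y_{i+1}^{(t+1)}$ is a linear combination of
$y_i^{(0)},\ldots,y_i^{(t)}$, so $c_{i+1}(t+1)$ is one of
$c_i(0),\ldots,c_i(t)$. Distinctness and induction on $t$ force
$c_{i+1}(t+1)=c_i(t)$. As this holds for every $i$, we get
$c_i(t)=c_{i-t}(0)$ for $0\le t<K$.

It follows that any $K$ consecutive terms of $(c_j(0))_{j\in\mathbb Z}$ contain
each coordinate exactly once. The value $c_0(0)$ thus occurs precisely at the
multiples of $K$. It occurs at $j=N$, so $K$ divides $N$.
\end{proof}

\section{Achievability for All Parameters through Joint Coding}
\label{sec:joint}

By Proposition~\ref{prop:code}, the following lemma proves
Theorem~\ref{thm:main}(b), and so finishes the proof of the theorem. For finite
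fields, its statement is due to Hollmann and Tolhuizen~\cite{HT07}.

\begin{lemma}\label{lem:poly}
For all $L\ge K\ge1$, an admissible sequence exists over every field.
\end{lemma}

\begin{proof}
Identify $\mathbb F^{1\times K}$ with the ring $\mathbb F[u]/(u^K)$, in which
$w=1+u$ is invertible. Put $d=L-K$, and let
$\mathbf v_0,\ldots,\mathbf v_{L-1}$ be the classes of
\[
1,\ w,\ \ldots,\ w^{d},\ w^{d}u,\ \ldots,\ w^{d}u^{K-1},
\]
extended with period $L$. Consider $K$ consecutive terms starting at position
$s$, where $0\le s<L$.

If $s\le d$, they are $w^s$ times monic polynomials of degrees $0,\ldots,K-1$,
and hence form a basis. If $s=d+m$ with $1\le m<K$, they are
$w^du^m,\ldots,w^du^{K-1}$ followed by $\mathbf v_0,\ldots,\mathbf v_{m-1}$. The
first group spans the multiples of $u^m$. The second consists of monic
polynomials of degrees $0,\ldots,m-1$, and so spans the polynomials of degree
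less than $m$. Together they span the ring.
\end{proof}

\begin{example}[$N=3$ and $K=2$]
Here $L=T^*=3$. Modulo $u^2$, the polynomials $1$, $1+u$, and $(1+u)u$ give
$\mathbf v_0=[1,0]$, $\mathbf v_1=[1,1]$, and $\mathbf v_2=[0,1]$. Each node
obtains two of the three values $z_0$, $z_0+z_1$, and $z_1$, and hence
$\mathbf z$. By Proposition~\ref{prop:divides}, no coordinate-wise code does so
in three time units.
\end{example}

\section{Concluding Remarks}
\label{sec:conclusion}

The ring structure is essential only to the delay lemma and to the code. The
proof of Proposition~\ref{prop:count} applies to a linear code on any network of
point-to-point links: if node $i$ receives $n_i$ symbols, the kernel of its
decoder has dimension $n_i$, and the same count gives
$\sum_i n_i\ge2(N-1)K$. This is Sun's bound~\cite{Sun26} in the linear case, now
over an arbitrary field. It would be interesting to know for which other
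topologies a delay bound and this count together determine the exact completion
time.

\end{document}
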